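\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbf Z}
\def\Q{\mathbf Q}
\def\R{\mathbf R}
\def\C{\mathbf C}
\def\OK{\mathcal O}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Pic{Pic}

\title{Real radicals and the anticyclotomic $\Z_3$-extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Br\"oker, Hubbard and Washington for
Kummer generators of the layers of an anticyclotomic $\Z_3$-extension. The
proof reads off a dihedral representation from real radicals, and needs no
class numbers or regulators of the higher fields in the cyclotomic tower. We
also shorten the justification of their complex multiplication algorithm.
\end{abstract}
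\maketitle

\section{Introduction}

Let $K\subset\C$ be an imaginary quadratic field in which $3$ ramifies.
Exactly one $\Z_3$-extension of $K$ is Galois over $\Q$ with the
{\it prodihedral\/} group $\Z_3\rtimes\{\pm1\}$. It is called the
{\it anticyclotomic $\Z_3$-extension\/}, and we write $K_n$ for its layer of
degree $3^n$ over $K$.

Br\"oker, Hubbard and Washington \cite{BHW} compute $K_n$ in two ways. Their
Kummer algorithm rests on \cite[Thm.~6.1]{BHW}: under hypotheses on the mirror
field of $K$, a $3^n$-th root of an explicit cyclotomic number $\kappa_n$
generates $K_n(\zeta_{3^n})$ over $K(\zeta_{3^n})$. The main purpose of this
note is to give a simpler proof of that theorem, with the same hypotheses and
the same $\kappa_n$. The statement and the entire proof are in
Section~\ref{kummer}.

The argument in \cite{BHW}, the only earlier one we know of, starts from $K_n$
and narrows down its unknown generator. It uses Iwasawa's theorem on class
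numbers and a reflection argument to see that the generator is a $3$-unit. It
then shows that certain cyclotomic units have index prime to $3$, by means of
regulators, a group determinant, Gauss sums and the analytic class number
formula at every level. We start from $\kappa_n$ instead, and treat all $n$ at
once. The conjugates of the {\it real\/} $3^n$-th roots of the $\kappa_n$
define a homomorphism from $\Gal(\overline\Q/\Q)$ to $\Z_3\rtimes\{\pm1\}$. If
it is surjective, it cuts out the anticyclotomic extension by definition.
Surjectivity can be tested at $n=1$, where Dirichlet's formula for a real
quadratic field suffices. From \cite{BHW} we keep a norm relation, a
telescoping identity and the value of $\kappa_1$, and we prove all three.

The ideas behind this are not new. Twisting norm-compatible units to produce
$p$-adic cocycles is due to Soul\'e \cite{soule}, and our cocycle is of the
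same kind as the {\it Soul\'e characters\/}; see \cite{IG} for a recent
account. The normalization by real roots is borrowed from that theory, see
\cite{ihara}. Kersten and Michali\v cek \cite{KM} relate cyclotomic units to
$\Z_p$-extensions of cyclotomic fields. For other approaches to the first
anticyclotomic layers, see \cite{brink,CK,gras,kimoh,VH}.

The last two sections are complements, and are not used in the main proof.
Section~\ref{descent} turns $\kappa_n$ into a polynomial for $K_n/K$ and gives
examples. Section~\ref{cm} proves, without case distinctions, what the complex
multiplication algorithm of \cite{BHW} needs: a ring class field containing
$K_n$, and a rule for selecting $K_n$ inside it.

\section{Generators via real radicals}\label{kummer}

We write the discriminant of $K$ as $-3d$ and put $F=\Q(\sqrt d)$. Then
$3\nmid d$, and either $d=1$ or $F$ is real quadratic of discriminant $d$. Let
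$\chi$ be the even Dirichlet character modulo $d$ attached to $F$; it is
trivial for $d=1$. Throughout, $\zeta_m=e^{2\pi i/m}$.

\begin{theorem}[{\cite[Thm.~6.1]{BHW}}]\label{main}
Suppose that $d=1$, or that $3$ is inert in $F$ and prime to the class number
$h(F)$. Then the numbers $\kappa_n$ of Definition~\ref{defkappa} satisfy
$$
K_n(\zeta_{3^n})=K(\zeta_{3^n},\kappa_n^{1/3^n})\qquad\text{for all } n\ge1 .
$$
\end{theorem}

We first recall the construction of $\kappa_n$. Let $S_n$ be the group of
$a\in(\Z/3^nd\Z)^*$ with $a\equiv\pm1\bmod 3^n$, and put
$$
\xi_n=\prod_{a\in S_n}(1-\zeta_{3^nd}^a)^{\chi(a)} .
$$
Let $\tau$ be the automorphism of $\bigcup_n\Q(\zeta_{3^nd})$ that fixes
$\zeta_d$ and sends every $\zeta_{3^n}$ to $\zeta_{3^n}^4$. Starting from
$B_1=1$ and $\ell_1(x)=-1$, define for $n\ge2$
$$
\nu_n(x)=1+x^{3^{n-2}}+x^{2\cdot3^{n-2}},\quad
B_n=\frac{\nu_n(4)}3B_{n-1},\quad
\ell_n(x)=\frac{1-B_n}3(x-1)-1 .
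$$
As $\nu_n(4)\equiv3\bmod9$, each $B_n$ is an integer congruent to $1$ modulo
$3$, and $\ell_n\in\Z[x]$. Since $\ell_n(4)=-B_n$, there is a unique
$D_n\in\Z[x]$ with
\begin{equation}\label{Dn}
(x-4)D_n=3\ell_n-\nu_n\ell_{n-1}\qquad(n\ge2).
\end{equation}

\begin{definition}\label{defkappa}
Put $\kappa_1=\xi_1$. For $n\ge2$, put $\delta_n=\xi_n^{D_n(\tau)}$ and
$\kappa_n=\kappa_{n-1}\delta_n^{3^{n-1}}$.
\end{definition}

This is \cite[Def.~6.7]{BHW}. (The formula for $D_n$ displayed in the arXiv
version has $3^{n-1}$ where $\nu_n$ has $3^{n-2}$. That is a misprint: the
check at $x=4$ and the value $D_2=x-1$ given there both use $3^{n-2}$.)

Let $F_n$ be the maximal real subfield of $K(\zeta_{3^n})=F(\zeta_{3^n})$. It
is Galois over $\Q$, and $F_1=F$. Inside $\Q(\zeta_{3^nd})$, it is the fixed
field of the automorphisms $\sigma_b\colon\zeta_{3^nd}\mapsto\zeta_{3^nd}^b$
with $b\in S_n$ and $\chi(b)=1$. For $b\in S_n$ and $i\le n$, reindexing the
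product gives $\sigma_b(\xi_i)=\xi_i^{\chi(b)}$. Hence $\xi_n$, $\delta_n$ and
$\kappa_n$ lie in $F_n^*$, and
\begin{equation}\label{sigmab}
\sigma_b(\kappa_n)=\kappa_n^{\chi(b)}\qquad(b\in S_n).
\end{equation}

Put $G=\Gal(\overline\Q/\Q)$. Let $\eta\colon G\to\{\pm1\}$ be the character
with kernel $G_K=\Gal(\overline\Q/K)$, let $\omega\colon G\to\Z_3^*$ be the
cyclotomic character, and put $\theta=\eta\omega$. We need two lemmas.

\begin{lemma}\label{eigen}
If $g\in G$ and $t\in\Z$ satisfy $t\equiv\theta(g)\bmod3^n$, then
$g(\kappa_n)\in\kappa_n^t(F_n^*)^{3^n}$.
\end{lemma}

\begin{proof}
The assertion depends only on the restriction of $g$ to $\Q(\zeta_{3^nd})$,
and it is preserved under composition. Since $4$ generates
$(\Z/3^n\Z)^*/\{\pm1\}$, it suffices to treat $\tau$ and the $\sigma_b$ with
$b\in S_n$.

If $b\equiv s\bmod 3^n$ with $s=\pm1$, then $\sigma_b$ multiplies $\sqrt{-3}$
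by $s$ and $\sqrt d$ by $\chi(b)$. Thus $\eta(\sigma_b)=s\chi(b)$ and
$\theta(\sigma_b)\equiv\chi(b)\bmod 3^n$, and we conclude by \eqref{sigmab}.

The automorphism $\tau$ fixes $\zeta_{3d}$, so it fixes $K$ and $\xi_1$. In
particular $\theta(\tau)=4$, and it is enough to show
$$
\kappa_n^{\tau-4}=\xi_n^{3^n\ell_n(\tau)} .
$$
For $n=1$ both sides are $\xi_1^{-3}$. Let $n\ge2$. As $3^{n-1}$ exactly
divides $4^{3^{n-2}}-1$, the automorphism $\tau^{3^{n-2}}$ multiplies
$\zeta_{3^nd}$ by a primitive cube root of unity. Hence
$(1-\zeta_{3^nd}^a)^{\nu_n(\tau)}=1-\zeta_{3^{n-1}d}^a$ for $a\in S_n$.
Reduction $S_n\to S_{n-1}$ is bijective, so $\xi_n^{\nu_n(\tau)}=\xi_{n-1}$.
Induction and \eqref{Dn} now give
\[
\kappa_n^{\tau-4}
=\xi_{n-1}^{3^{n-1}\ell_{n-1}(\tau)}
\bigl(\xi_n^{3\ell_n(\tau)}\xi_{n-1}^{-\ell_{n-1}(\tau)}\bigr)^{3^{n-1}}
=\xi_n^{3^n\ell_n(\tau)} .\qedhere
\]
\end{proof}

\begin{lemma}\label{noncube}
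Under the hypotheses of Theorem~\ref{main}, $\kappa_1$ is not a cube in $F$.
\end{lemma}

\begin{proof}
For $d=1$ we have $\kappa_1=(1-\zeta_3)(1-\zeta_3^2)=3$. For $d>1$, let
$\varepsilon>1$ be the fundamental unit of $F$. Dirichlet's class number
formula \cite[Ch.~5, \S4]{BS} states that
$$
\prod_{b\in(\Z/d\Z)^*}(1-\zeta_d^b)^{\chi(b)}=\varepsilon^{-2h(F)} .
$$
The elements of $S_1$ are the classes $a=3b\pm d$ with $b\in(\Z/d\Z)^*$. They
satisfy $\zeta_{3d}^a=\zeta_d^b\zeta_3^{\pm1}$ and $\chi(a)=\chi(3b)$, so
\begin{equation}\label{kappa1}
\kappa_1=\prod_{b\in(\Z/d\Z)^*}
\biggl(\frac{1-\zeta_d^{3b}}{1-\zeta_d^b}\biggr)^{\chi(3b)}
=\varepsilon^{-2h(F)(1-\chi(3))} .
\end{equation}
As $\chi(3)=-1$, the exponent is $-4h(F)$, which is prime to $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every real number has exactly one real $3^n$-th root. Let $\alpha_n$ be that
of $\kappa_n$. For $g\in G$, the number $g(\alpha_n)$ is a $3^n$-th root of
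the real number $g(\kappa_n)$. There is therefore a unique
$\lambda_n(g)\in\Z/3^n\Z$ with
\begin{equation}\label{lambda}
g(\alpha_n)\in\zeta_{3^n}^{\theta(g)\lambda_n(g)}\,\R^* ,
\end{equation}
and the function $\lambda_n$ is locally constant.

Let $g,g'\in G$. By Lemma~\ref{eigen} we have
$g'(\kappa_n)=\kappa_n^tu^{3^n}$ with $t\equiv\theta(g')\bmod3^n$ and
$u\in F_n^*$. The real $3^n$-th root of this number is $\alpha_n^tu$, so
$$
g'(\alpha_n)=\zeta_{3^n}^{\theta(g')\lambda_n(g')}\,\alpha_n^t\,u .
$$
We apply $g$ to both sides. Since $g(u)$ is real, \eqref{lambda} gives
$$
\theta(gg')\lambda_n(gg')
=\omega(g)\theta(g')\lambda_n(g')+\theta(g')\theta(g)\lambda_n(g).
$$
Dividing by $\theta(gg')$, we obtain
\begin{equation}\label{cocycle}
\lambda_n(gg')=\lambda_n(g)+\eta(g)\lambda_n(g').
\end{equation}

Taking real $3^n$-th roots in $\kappa_{n+1}=\kappa_n\delta_{n+1}^{3^n}$ gives
$\alpha_{n+1}^3=\alpha_n\delta_{n+1}$. Since $g(\delta_{n+1})$ is real,
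\eqref{lambda} shows that $\lambda_{n+1}(g)\equiv\lambda_n(g)\bmod3^n$. The
$\lambda_n$ thus define a continuous map $\lambda\colon G\to\Z_3$, and
\eqref{cocycle} says that
$$
\rho\colon G\longrightarrow\Z_3\rtimes\{\pm1\},\qquad
g\longmapsto(\lambda(g),\eta(g))
$$
is a homomorphism.

By Lemma~\ref{noncube}, $x^3-\kappa_1$ is irreducible over $F$, so
$g(\alpha_1)=\zeta_3\alpha_1$ for some $g\in G$. Complex conjugation $c$ fixes
$\alpha_1$ and has $\eta(c)=-1$. Replacing $g$ by $gc$ if necessary, we may
take $g\in G_K$. Now $\lambda(G_K)$ is a closed subgroup of $\Z_3$ containing
the unit $\lambda(g)$, so it equals $\Z_3$, and $\rho$ is surjective. The
fixed field of $\ker\rho$ is then a $\Z_3$-extension of $K$ that is
prodihedral over $\Q$: it is the anticyclotomic one. In other words,
\begin{equation}\label{layer}
g\in G_K\text{ fixes }K_n\iff\lambda_n(g)=0 .
\end{equation}

Finally, let $g$ fix $K(\zeta_{3^n})$. Then $g$ fixes $\kappa_n$ and
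$\theta(g)\equiv1\bmod3^n$, so
$g(\alpha_n)=\zeta_{3^n}^{\lambda_n(g)}\alpha_n$. By \eqref{layer}, such a $g$
fixes $K_n$ if and only if it fixes $\alpha_n$. Galois theory gives
$K_n(\zeta_{3^n})=K(\zeta_{3^n},\alpha_n)$.
\end{proof}

The hypotheses on $F$ were used only in Lemma~\ref{noncube}. Neither can be
dropped: if $3$ splits in $F$ or divides $h(F)$, then $\kappa_1$ is a cube by
\eqref{kappa1}.

\section{Descending to the quadratic field}\label{descent}

We keep the hypotheses of Theorem~\ref{main}. The largest abelian quotient of
$\Gal(K_n/\Q)$ has order $2$, so $K_n\cap K(\zeta_{3^n})=K$. In particular,
$\alpha_n$ has degree $3^n$ over $K(\zeta_{3^n})$. In \cite{BHW}, the passage
to $K_n/K$ uses the general method of \cite{CS}. With real roots, the usual
descent by a trace takes a closed form.

\begin{theorem}\label{poly}
For $s\in\Gal(K(\zeta_{3^n})/K)$, let $a_s$ be the real $3^n$-th root of
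$s(\kappa_n)$, and put
$$
y_j=\sum_s\zeta_{3^n}^{j\omega(s)}a_s\qquad(j\in\Z/3^n\Z).
$$
Then $K_n=K(y_0)$, and $f_n=\prod_j(x-y_j)$ is the minimal polynomial of $y_0$
over $K$.
\end{theorem}

\begin{proof}
Lift $s$ to an element $\tilde s\in G_K$ that fixes $K_n$. By \eqref{lambda}
and \eqref{layer}, we have $a_s=\tilde s(\alpha_n)$. For $g\in G_K$, equations
\eqref{lambda} and \eqref{cocycle} give
$g(a_s)=\zeta_{3^n}^{\omega(gs)\lambda_n(g)}a_{gs}$, and hence
$g(y_0)=y_{\lambda_n(g)}$. Pairing the factors for $a$ and $-a$ shows that
every $\xi_i$ is totally positive, so all $a_s$ are positive. For $j\ne0$, the
real part of $y_j$ is therefore less than $y_0$. Thus $g$ fixes $y_0$ exactly
when $\lambda_n(g)=0$. The theorem follows from \eqref{layer} and the
surjectivity of $\lambda_n$ on $G_K$.
\end{proof}

\begin{example}
For $K=\Q(\sqrt{-87})$ we have $d=29$, $h(F)=1$ and
$\varepsilon=(5+\sqrt{29})/2$. Hence
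$y_0=\varepsilon^{4/3}+\varepsilon^{-4/3}$ and $f_1=x^3-3x-727$. This agrees
with the cubic $x^3-x^2+2x+1$ found in \cite{BHW} by complex multiplication:
its real root $r$ satisfies $y_0=(r-1)^2(r-2)^2-2$.
\end{example}

\begin{example}
For $K=\Q(\sqrt{-3})$ we have $\kappa_2=3\delta_2^3$, where $\delta_2$ is a
root of $x^3-9x^2+6x-1$. With $r=\sqrt[3]3$ one finds $y_0^3=18+15r+9r^2$ and
$$
f_2=x^9-54x^6-243x^3-648 .
$$
The number $-y_0/(3+2r+r^2)$ has cube $2r-3$. It is therefore a root of the
polynomial $x^9+9x^6+27x^3+3$ given for $K_2$ in \cite{BHW}.
\end{example}

\section{Layers inside ring class fields}\label{cm}

In this section we assume only that $3$ ramifies in $K$. Let $\OK$ be the ring
of integers of $K$, and let $H_N$ be the {\it ring class field\/} of
$\OK_N=\Z+3^N\OK$. It is the abelian extension of $K$ belonging to the group
of ideles $K^*\C^*\prod_q(\OK_N\otimes\Z_q)^*$, and
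$\Gal(H_N/K)\cong\Pic(\OK_N)$. Complex multiplication gives
$H_N=K(j(\OK_N))$, see \cite[Thm.~11.1]{Cox}.

Part (a) of the next theorem is \cite[Thm.~2.2]{BHW}, and part (b) replaces
the case analysis of \cite[Sec.~3]{BHW}. The use of the $3$-adic logarithm for
such questions is standard, see for instance \cite[Sec.~2]{gras}.

\begin{theorem}\label{ring}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] We have $K_n\subset H_{n+1}$.
\item[(b)] Put $m=3h(K)$, let $3^e$ be the largest power of $3$ dividing $m$,
and put $P=\Pic(\OK_{n+e+1})$. Then $x\in P$ fixes $K_n$ if and only if
$x^m\in P^{3^nm}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $A=\OK\otimes\Z_3$. For $i\ge1$, the logarithm maps $1+3^iA$
isomorphically onto $3^iA$.

(a) The Artin map from the ideles of $K$ to $\Gal(K_n/K)$ kills $K^*\C^*$. It
kills the local units away from $3$, since a $\Z_3$-extension is unramified
outside $3$ by \cite[Prop.~13.2]{lcw}. It remains to consider
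$(\OK_{n+1}\otimes\Z_3)^*=\Z_3^*(1+3^{n+1}A)$. The image of $\Z_3^*$ is both
fixed and inverted by $\Gal(K/\Q)$ and has odd order, so it is trivial. The
image of $1+3^{n+1}A=(1+3A)^{3^n}$ is trivial as well.

(b) The kernel of $P\to\Pic(\OK)$ is a quotient of $A^*/\Z_3^*$. In the latter
group, the image of $1+3A$ is isomorphic to $3A/3\Z_3\cong\Z_3$ and has index
$[(A/3A)^*:(\Z/3\Z)^*]=3$. Hence $P^m$ is cyclic. By (a), there is a
surjection
$$
\psi\colon P\longrightarrow\Gal(K_{n+e}/K)\cong\Z/3^{n+e}\Z .
$$
It maps the cyclic group $P^m$ onto a group of order $3^n$, so its kernel on
$P^m$ is $P^{3^nm}$. Now $x$ fixes $K_n$ if and only if
$\psi(x)\equiv0\bmod3^n$, and this is equivalent to $\psi(x^m)=0$.
\end{proof}

Part (b) is a computation in a finite abelian group. The image in
$\Pic(\OK_{n+1})$ of the subgroup it describes has fixed field $K_n$, so
$H_{n+1}$ is the only class field that has to be constructed.

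\end{document}
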